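\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}

\title{Exact non-intersection exponents of fully packed trails and their logarithmic corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An interface that fully packed trails do not cross becomes scale invariant at a critical value of its fugacity. Its exponents have so far been known only through numerical estimates and an empirical formula. We derive them from the Goldstone description of the trails, assuming that the critical interface is conformally invariant. For loop fugacity $n$, the interface is an SLE curve of central charge $n-1$. At $n=0$ its dimension is $(19-\sqrt{13})/12=1.2829$, rather than the conjectured $4/3$, and $k$ mutually avoiding trails have the exponent $(7+\sqrt{13})k^2/48-1/6$, whether they are open or closed. We also obtain the leading logarithmic correction to each exponent.
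\end{abstract}

\section{Introduction}

Non-intersection exponents measure how unlikely it is for long random curves, started close together, to stay apart. For planar Brownian motion they were predicted by Duplantier and Kwon \cite{DK}, and later proved by means of Stochastic Loewner Evolution (SLE) \cite{LSW01}.

Fully packed trails, or Brauer loops \cite{MNR}, are self-crossing lattice curves whose fuseau exponents all vanish, like those of Brownian paths \cite{JRS}. Ikhlef, Jacobsen and Saleur \cite{IJS} asked whether this resemblance extends to non-intersection properties. They introduced an interface $\Gamma$ which the trails cannot cross, and made it critical by tuning its fugacity. For loop fugacity $n=0$ they measured the fractal dimension $d_f=1.28\pm0.018$, and speculated that the true value is $4/3$. For $n_1$ open trails and $n_2$ loops separated by interfaces, they fitted their data with
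\begin{equation}\label{eq:old}
X_{(n_1,n_2)}=\frac{m^2-1}{12},\qquad m=\frac32n_1+2n_2-1 .
\end{equation}
They also suggested that the exponents might not depend on $n$. The loop gas itself has since been studied in detail, including its logarithmic corrections with periodic and free boundaries \cite{Nahum,FM18,GJS,FM22}. To our knowledge, the exponents of the fluctuating interface have not been determined.

Our starting point is that $\Gamma$ is a free boundary for the $n-1$ Goldstone modes of the loop gas. Integrating out these modes gives a long-range self-interaction, which fixes the universality class of $\Gamma$. For $n=0$ we find SLE$_\kappa$ with
\begin{equation}\label{eq:main1}
\kappa=\frac{14-2\sqrt{13}}{3},\qquad d_f=\frac{19-\sqrt{13}}{12}=1.28287\ldots
\end{equation}
On a cylinder of circumference $L$, with $k=n_1+n_2$, the exponents are
\begin{equation}\label{eq:main2}
X_{(n_1,n_2)}(L)=\frac{7+\sqrt{13}}{48}\,k^2-\frac16+\frac{A_{(n_1,n_2)}}{\ln L}+o\Big(\frac1{\ln L}\Big),
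\end{equation}
\begin{equation}\label{eq:main3}
A_{(n_1,n_2)}=\frac3{64}\Big(1+\frac7{\sqrt{13}}\Big)k^2-\frac{1+\sqrt{13}}8\,k\,n_1-\frac{(-1)^{n_1}}8 .
\end{equation}
These formulas replace \eqref{eq:old}. The difference between open and closed trails, on which \eqref{eq:old} was built, is a logarithmic finite-size effect. We give the corresponding results for $0\le n<2$, and they do depend on $n$.

The derivation is field-theoretic, and is not a mathematical proof. It rests on two standard hypotheses, stated in section~\ref{sec:model}. It uses the Goldstone description of \cite{JRS}, the loop-weighted walks of Kozdron and Lawler \cite{KL}, conformal restriction \cite{LSW03}, and the known exponents of multiple SLE \cite{Cardy,Dup}. What is new is the reduction of the trail problem to these objects, through first order in $1/\ln L$, and the exponents that follow.

Section~\ref{sec:model} defines the model. In section~\ref{sec:massive} we prove, without hypotheses, that the unweighted interface is not critical when crossings have weight at least one. The effective weight of $\Gamma$ is computed in section~\ref{sec:weight}. Its universality class and the exponents follow in sections~\ref{sec:sle} and~\ref{sec:exponents}, and are compared with the data of \cite{IJS} in section~\ref{sec:data}. The Appendix proves that the Monte-Carlo algorithm behind these data is ergodic.

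\section{The Brauer loop model and its interfaces}\label{sec:model}

At each vertex of the square lattice, the four links are paired in one of three ways. Two pairings are reflections on a diagonal mirror and have weight $1$. The third is a crossing and has weight $x>0$. Each closed loop has weight $n$, and $n=0$ means that there is a single loop.

Colour the faces black and white. The black faces form a tilted square lattice $\cB$, and the white faces form its dual. Each vertex lies on one edge of $\cB$, and we identify the two. We call this edge \emph{open} if a mirror lies along it. On an $L\times L$ square with $L$ even, we join the boundary legs in neighbouring pairs, so that the outer black faces merge into a single root.

An interface $\Gamma$ is a self-avoiding path of mirrors, on $\cB$ or on its dual. Let $l$ be its length, $Z_0$ the partition sum of the loops, and $Z_0(\Gamma)$ the same sum with the mirrors of $\Gamma$ imposed. The ensemble of \cite{IJS} is
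\begin{equation}\label{eq:Z}
Z=\sum_\Gamma w^{l}\,Z_0(\Gamma).
\end{equation}
We use \eqref{eq:Z} for $n\neq0$ too, by regarding $\Gamma$ as marked, so that its uniqueness is not needed. At $n=1$ the vertices are independent and $Z_0(\Gamma)/Z_0=(2+x)^{-l}$. The interface is then exactly the self-avoiding walk.

On a cylinder of circumference $L$ and length $M\to\infty$, a set of $k$ disjoint interfaces defines $k$ sectors. Let $j_i$ be the number of through-lines in sector $i$. For $n=0$, an open trail has $j_i=1$, and a loop has $j_i=0$ (or, with the same free energy, $j_i=2$). The exponent is defined by the ratio of partition sums
\[
Z_{\rm cyl}/Z_{0,\rm cyl}\sim e^{-2\pi X(L)M/L}.
\]
As in \cite{IJS}, the reference system has no interface, and has $j_0=0$ or $1$ through-line according to the parity of $L$.

From section~\ref{sec:weight} onwards we make two hypotheses.
\begin{itemize}
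\item[(A)] \emph{Goldstone phase.} For $n<2$ the loop gas is described at large distance by the $O(n)$ sigma model, continued in $n$. Its stiffness at scale $L$ is
\begin{equation}\label{eq:K}
K\simeq\frac{2-n}{2\pi}\,u,\qquad u=\ln(L/L_0),
\end{equation}
with $L_0$ non-universal. An uncrossed wall gives the Neumann boundary condition, and $j$ through-lines carry the spherical harmonics of rank $j$. This is the accepted description of the model \cite{JRS,Nahum,GJS,FM22}.
\item[(B)] \emph{Dilute critical point.} At the critical fugacity $w=w^*$, the interfaces have a conformally invariant scaling limit, made of simple curves that do not bind to each other. At $n=1$ this is the usual hypothesis on self-avoiding walks. At $n=0$, the numerical evidence for a dilute critical point is in \cite{IJS}.
\end{itemize}
Neither hypothesis assigns a value to an exponent of $\Gamma$.

\section{The interface at unit fugacity}\label{sec:massive}

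The fugacity $w$ was introduced in \cite{IJS} because the probability of finding an interface appeared to decay exponentially with distance. We prove this for $n=0$ and $x\ge1$, which includes the value $x=1$ used in the simulations. The precise statement is as follows. \emph{There are $w_0>1$ and $C<\infty$, independent of $L$, such that}
\begin{equation}\label{eq:massive}
\sum_\Gamma w_0^{\,l}\,Z_0(\Gamma)/Z_0\le C ,
\end{equation}
\emph{where $\Gamma$ starts at the origin and stays at least ten lattice spacings from the boundary.} In particular, the probability of such an interface of length $l$ is at most $Cw_0^{-l}$, and the bulk critical fugacity exceeds $1$.

Draw $\cB$ with horizontal and vertical edges. The proof has three steps.
\begin{enumerate}
\item Fix the states of all vertices except $e$. The four links at $e$ are then paired through the exterior. The state of $e$ that repeats this pairing gives two loops, and the other two states give one loop. The conditional probability that $e$ is open is therefore $0$, $1/2$ or $1/(1+x)$. It never exceeds $1/2$.

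\item Let $e$ be horizontal, and let $Q$ be the square of $\cB$ above it. Eight other edges touch the corners of $Q$. Let $U$ consist of the four sides of $Q$ and seven of these edges, omitting the horizontal edge to the left of $e$. Fix any admissible state outside $U$.

Open the three sides of $Q$ other than $e$, and put a crossing at $e$. The strands now form a 4-regular graph on the seven remaining vertices. Take these in cyclic order around $Q$. Two successive ones are joined either by a link at a corner of $Q$, or by a strand passing through one or more sides of $Q$. Every strand through a side of $Q$ ends on one of the seven, and admissibility excludes a loop avoiding $U$. The graph is thus connected and contains all the strands. An Euler circuit of it completes the configuration to a single loop.

There are at most $3^{11}$ completions in $U$, with weights between $1$ and $x^{11}$. The three sides are therefore open with conditional probability at least $\delta=(3x)^{-11}$. In that case $e$ cannot be open, since this would close a loop inside $Q$. By step 1, $e$ is open with probability at most $(1-\delta)/2$, given the states outside $U$.

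\item Reveal the horizontal edges away from the boundary, row by row from the bottom and from left to right. Then reveal the vertical ones. When a horizontal edge is reached, no edge of its set $U$ has been revealed. The open edges are thus stochastically dominated by independent percolation with $p_h=(1-\delta)/2$ and $p_v=1/2$. Since $p_h+p_v<1$, the size $s$ of the cluster of the origin has an exponential tail \cite{Kesten}.

In the loop model the open edges form a forest, because a cycle of mirrors would separate two loops. A tree of size $s$ contains at most $s$ paths from the origin, each shorter than $s$. The sum in \eqref{eq:massive} is thus at most $\langle s\,w_0^s\rangle$, which is bounded for $w_0$ close to $1$. This completes the proof.
\end{enumerate}

\section{Effective weight of an interface}\label{sec:weight}

\subsection{Expansion at large stiffness}

By (A), we may replace the loop gas by unit spins $\mathbf S_i$ on a graph $D$, with action $K\sum_{\langle ij\rangle}(1-\mathbf S_i\cdot\mathbf S_j)$. We take for $D$ the lattice of white faces. Imposing $\Gamma$ deletes the edges of $D$ that cross it. Each connected component is treated separately.

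Put $N=n-1$ and $\mathbf S=(\phi,\sqrt{1-\phi^2})$, where $\phi$ has $N$ components. Following \cite{Has}, we fix the global rotation by $\sum_i\mu_i\phi_i=0$, with weights $\mu_i\ge0$ of sum $1$. The Jacobian is $(\sum_i\mu_i\sqrt{1-\phi_i^2})^N$. The propagator is $G_{ij}/K$, where $-\Delta_iG_{ij}=\delta_{ij}-\mu_i$ and $\sum_i\mu_iG_{ij}=0$. Omitting terms that depend only on the numbers of sites and components,
\begin{equation}\label{eq:F}
-\ln Z(D)=\frac N2\ln\tau(D)+\frac{F_1}{K}+O(K^{-2}),
\end{equation}
where $\tau(D)$ is the number of spanning trees.

The term $F_1$ comes from the quartic vertex $\frac K8\sum(\phi_i^2-\phi_j^2)^2$, the measure and the Jacobian. With $G_i=G_{ii}$ and $\bar G=\sum_i\mu_iG_i$, Wick's theorem gives
\[
F_1=\frac18\sum_{\langle ij\rangle}\Big[N^2(G_i-G_j)^2+2N(G_i^2+G_j^2-2G_{ij}^2)\Big]-\frac N2\sum_iG_i+\frac{N^2}2\bar G .
\]
The effective resistances $R_{ij}=G_i+G_j-2G_{ij}$ satisfy
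\begin{align}
G_i^2+G_j^2-2G_{ij}^2&=\tfrac12(G_i-G_j)^2+R_{ij}(G_i+G_j)-\tfrac12R_{ij}^2,\notag\\
\sum_{j\sim i}R_{ij}&=2-2\mu_i+\sum_{j\sim i}(G_j-G_i).\label{eq:R}
\end{align}
Substituting and summing by parts, we obtain
\begin{equation}\label{eq:I}
F_1=N(N-1)\,I-\frac N8\sum_{\langle ij\rangle}R_{ij}^2,\qquad
I=\frac18\sum_{\langle ij\rangle}(G_i-G_j)^2+\frac12\bar G .
\end{equation}

By \eqref{eq:R}, $\sum R_{ij}$ is the number of sites minus one. Up to site and edge counts, $\sum R_{ij}^2$ thus equals $\sum(R_{ij}-\frac12)^2$. The summand decays as $d^{-4}$ at distance $d$ from a wall, so this is a short-range energy. Such energies shift $w^*$ and change the contact interactions of $\Gamma$. We drop them from now on.

\subsection{Simply connected domains}

We now show that $I$ is proportional to $\ln\tau$ in a simply connected domain. We take the boundary to be smooth. For a fractal interface this means smoothing at a scale much smaller than $L$, which changes only short-range energies.

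A small conformal deformation multiplies lengths by $e^{\delta\sigma}$, with $\delta\sigma$ harmonic. We keep the cutoff $a$ fixed and transport $\mu$ with the points. The Green function at distinct points does not change. Its value $G(z)$ at coincident points changes by $\delta\sigma/2\pi$, outside a thin boundary layer.

In the unit disc with uniform $\mu$,
\begin{equation}\label{eq:disc}
G(z)=-\frac1{2\pi}\ln(1-|z|^2)+\frac{|z|^2}{2\pi}+\text{const}.
\end{equation}
Hence $\Delta G=2\mu-\frac1{2\pi}\Delta\ln r_c$, where $r_c(z)$ is the conformal radius. This relation is conformally covariant, so it holds in every simply connected domain. Therefore
\[
\delta I=\int\delta G\,\Big(\frac\mu2-\frac{\Delta G}4\Big)=\frac1{16\pi^2}\int\delta\sigma\,\Delta\ln r_c+\text{boundary layer}.
\]

Since $\delta\sigma$ is harmonic, Green's formula moves the last integral to a contour at small distance $d$ from the boundary. There $r_c=2d-qd^2+O(d^3)$, where $q$ is the curvature of the boundary. The boundary layer is also local, because \eqref{eq:R} expresses $\mu/2-\Delta G/4$ through nearest-neighbour resistances. By dimensional analysis, $\delta I$ is a combination of
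\[
a^{-1}\oint\delta\sigma\,ds,\qquad\oint\partial_\perp\delta\sigma\,ds,\qquad\oint q\,\delta\sigma\,ds .
\]
The first is the variation of the boundary length, and the second vanishes. The third is $-6\pi\,\delta\ln\tau$, by the Polyakov--Alvarez formula \cite{Alvarez}. Up to a constant and local terms, we conclude that
\begin{equation}\label{eq:gamma}
I=\gamma\ln\tau ,
\end{equation}
with $\gamma$ independent of the shape.

\subsection{The strip and the cylinder}

To find $\gamma$, take a rectangle $0<t<M$, $0<y<L$, with $M\gg L$ and uniform $\mu$. Away from the two ends,
\[
G=\frac1L\Big[\frac M{12}+\frac{(t-M/2)^2}M\Big]-\frac1{2\pi}\ln\sin\frac{\pi y}L+\text{const}.
\]
The first term is due to the transverse zero mode. It contributes $M/24L$ to the gradient part of $I$, and $M/12L$ to $\bar G/2$. The second term contributes
\[
\frac M{32L^2}\int_a^{L-a}\cot^2\frac{\pi y}L\,dy=O(M/a)-\frac M{32L}.
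\]
The universal part of $I$ is thus $3M/32L$. That of $\ln\tau$ is $-\pi M/12L$, so $\gamma=-9/8\pi$. As a check, \eqref{eq:disc} gives $I=(\frac1{8\pi}+\frac1{4\pi})\ln R$ for a disc of radius $R$. There $\ln\tau=-\frac13\ln R$, and we find the same $\gamma$.

On an uncut cylinder with free ends the $y$-dependent term is absent. Then $I=M/8L$ and $\ln\tau=-\pi M/3L$, so the ratio is $-3/8\pi$.

By \eqref{eq:K}, $N(N-1)/K=-2\pi N/u$. To first order in $1/u$, a simply connected domain therefore has weight $\tau^{-c_s/2}$, and the uncut cylinder has weight $\tau^{-c_p/2}$, where
\begin{equation}\label{eq:cs}
c_s=(n-1)\Big(1+\frac9{2u}\Big),\qquad c_p=(n-1)\Big(1+\frac3{2u}\Big).
\end{equation}
The correction to $c_p$ is known \cite{FOZ,FM18,GJS}. What we need in addition is that the single number $c_s$ applies to all shapes of the sectors.

\subsection{Through-lines}

Consider a long sector with electrical resistance (extremal length) $\cR$ between its ends. At leading order, the spin averaged over a cross-section performs a Brownian motion on the sphere, with variance $\cR/K$ per component. Harmonics of rank $j$ have Laplace eigenvalue $j(j+n-2)$. Hence $j$ through-lines multiply the weight by
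\begin{equation}\label{eq:hj}
e^{-j(j+n-2)\cR/2K}=e^{-\pi h_j\cR},\qquad h_j=\frac{j(j+n-2)}{(2-n)\,u}.
\end{equation}
On the uncut cylinder $\cR=M/L$, and the corresponding exponent is $h_j/2$.

For straight walls, these results can be tested against the integrable spin chain. Write the finite-size energies as $\frac\pi L(-\frac N{24}+\frac{\alpha_j}u)$ on the strip and $\frac{2\pi}L(-\frac N{12}+\frac{\beta_j}u)$ on the cylinder. Equations \eqref{eq:cs} and \eqref{eq:hj} give
\[
\alpha_j=\frac{j(j+n-2)}{2-n}-\frac{3(n-1)}{16},\qquad \alpha_j=2\beta_j+\frac{n-1}{16}.
\]
For $n=0,-1,-2$, the first formula reads
\[
\tfrac12(j-1)^2-\tfrac5{16},\qquad\tfrac13(j-1)(j-2)-\tfrac7{24},\qquad\tfrac14(j-2)^2-\tfrac7{16}.
\]
Up to the labelling of levels, these are the amplitudes that Frahm and Martins extracted from the Bethe equations \cite[eqs.~(3.22), (3.18), (3.9)]{FM22}. The second formula is their relation (4.1). This is an independent test of hypothesis (A) with walls, and of the coefficients in \eqref{eq:cs}.

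\section{Universality class of the interface}\label{sec:sle}

Let $D$ be simply connected, and let $\Gamma$ be attached to its boundary. By section~\ref{sec:weight}, the weight of $\Gamma$ is a fugacity factor times $[\tau(D\setminus\Gamma)/\tau(D)]^{-c/2}$, with $c=c_s$. Here $\tau$ is understood as a product over components.

By planar duality, $\tau(D\setminus\Gamma)$ is the determinant of the Laplacian on $\cB$, with Dirichlet conditions on the boundary and on $\Gamma$. Expanding its logarithm in closed walks gives
\[
\ln\frac{\tau(D\setminus\Gamma)}{\tau(D)}=\mathfrak m(\Gamma)-l\ln4+\text{const}.
\]
The quantity $\mathfrak m(\Gamma)$ is the total weight of the closed walks that meet $\Gamma$, a rooted walk of $p$ steps having weight $4^{-p}/p$. The effective weight is thus
\begin{equation}\label{eq:lsaw}
\tilde w^{\,l}\,e^{-\frac c2\mathfrak m(\Gamma)} .
\end{equation}
This is the $\lambda$-SAW of Kozdron and Lawler \cite{KL}, with $\lambda=-c/2$. The following identification of its scaling limit is also theirs.

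Conditioning on the first steps of $\Gamma$ leaves the same model in the slit domain. Together with (B), this implies that the limit is SLE$_\kappa$ for some $\kappa\le4$ \cite{Schramm}. Now remove a set $E$ attached to the boundary. By \eqref{eq:lsaw}, the curves avoiding $E$ are reweighted by $e^{\frac c2\mathfrak m(\Gamma,E)}$, where $\mathfrak m(\Gamma,E)$ counts the closed walks meeting both sets. For $\kappa\le4$, SLE$_\kappa$ transforms by exactly this factor, with the Brownian loop measure and with \cite{LSW03,KL}
\begin{equation}\label{eq:ck}
c=\frac{(3\kappa-8)(6-\kappa)}{2\kappa}=1-\frac{3(4-\kappa)^2}{2\kappa}.
\end{equation}

At large scale $c_s\to n-1$. Solving \eqref{eq:ck}, we obtain
\begin{equation}\label{eq:kappa}
\kappa=\frac{14-n-\omega}3,\qquad\omega=\sqrt{(2-n)(26-n)}.
\end{equation}
The dimension of the curve is $d_f=1+\kappa/8$ \cite{Beffara}. For $n=0$ this gives \eqref{eq:main1}. For $n=1$ it gives $\kappa=8/3$, as it must for the self-avoiding walk.

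At a finite scale, $\kappa$ is to be evaluated at $c=c_s$. From \eqref{eq:ck}, $d\kappa/dc=\kappa/\omega$ at $c=n-1$. The running dimension is therefore
\begin{equation}\label{eq:df}
\frac{d\ln\langle l\rangle}{d\ln L}=1+\frac\kappa8-\frac{\zeta}u,\qquad\zeta=\frac{9(1-n)\kappa}{16\,\omega}.
\end{equation}
It follows that $\langle l\rangle\sim L^{d_f}(\ln L)^{-\zeta}$ at $w=w^*$. For $n=0$, $\zeta=\frac3{16}(\frac7{\sqrt{13}}-1)=0.1765$.

\section{Non-intersection exponents}\label{sec:exponents}

\subsection{Several interfaces with weighted sectors}

We need the exponent of $k$ curves of type \eqref{eq:lsaw}, when sector $i$ has the extra weight $e^{-\pi h\cR_i}$ with $h=h_{j_i}$. The answer is a known cascade formula \cite{Dup}. We recover it by the differential-equation method of \cite{Cardy}.

Map the cylinder to the unit disc. The curves run from the unit circle to a circle of radius $\epsilon$, and their total weight behaves as $\epsilon^X\cZ$. Each starting point has boundary weight $(6-\kappa)/2\kappa$. The factor $e^{-\pi\cR_i}$ scales as the harmonic measure of the inner circle, seen from a boundary point of sector $i$. Its power $h$ thus acts as a boundary field of weight $h$.

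Label all these boundary points by $a$, with angles $\theta_a$ and weights $\eta_a$. Growing the curve at $\theta_1$ by radial Loewner evolution conserves the total weight. With $p_a=\cot\frac{\theta_a-\theta_1}2$, this gives
\begin{equation}\label{eq:bpz}
\Big[\frac\kappa2\partial_1^2+\sum_{a\ne1}\Big(p_a\partial_a-\frac{\eta_a}2(1+p_a^2)\Big)\Big]\cZ=(X_*-X)\,\cZ ,
\end{equation}
where $X_*$ depends only on $\kappa$. Consider the function
\[
\cZ=\prod_{a<b}\Big|\sin\frac{\theta_a-\theta_b}2\Big|^{\rho_a\rho_b/2\kappa},\qquad\rho_1=2 .
\]
We use the identity $(p_a-p_b)\cot\frac{\theta_a-\theta_b}2=-1-p_ap_b$. With sums over $a,b\ne1$,
\begin{gather*}
\partial_1\ln\cZ=-\frac1{2\kappa}\sum\rho_ap_a,\qquad
\partial_1^2\ln\cZ=-\frac1{4\kappa}\sum\rho_a(1+p_a^2),\\
\sum p_a\partial_a\ln\cZ=\frac1{2\kappa}\sum\rho_ap_a^2-\frac1{4\kappa}\sum_{a<b}\rho_a\rho_b(1+p_ap_b).
\end{gather*}
In \eqref{eq:bpz}, the terms $p_ap_b$ cancel. The terms $p_a^2$ cancel when
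\begin{equation}\label{eq:rho}
\eta_a=\frac{\rho_a(\rho_a+4-\kappa)}{4\kappa}.
\end{equation}
The remaining constant gives $X=X_*+(P^2-4)/8\kappa$, where $P$ is the sum of all the $\rho_a$, including $\rho_1$.

To fix $X_*$, take a single curve joining two boundary points, with no insertion at the origin. Then $\rho_2=\kappa-6$ and $X=0$. Hence
\[
X=\frac{P^2-(4-\kappa)^2}{8\kappa}.
\]

In our problem every curve has $\rho_a=2$, which is the fusion channel of curves that avoid each other. A sector field has the root $\rho(h)$ of \eqref{eq:rho} that vanishes with $h$. The function $\cZ$ is positive with these boundary behaviours, so it is the ground state. Using \eqref{eq:ck},
\begin{equation}\label{eq:cascade}
X=\frac1{8\kappa}\Big(2k+\sum_{i=1}^k\rho(h_{j_i})\Big)^2-\frac{1-c}{12}.
\end{equation}

The model without crossings provides a check. For $x=n=0$ one has $c=-2$ and $\kappa=2$. An open trail has boundary weight $-1/8$, so $\rho=-1$. Then \eqref{eq:cascade} gives $[(n_1+2n_2)^2-4]/16$, which is the fuseau exponent of dense polymers \cite{DS}.

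\subsection{Exponents and logarithmic corrections}

Formula \eqref{eq:cascade} is relative to an uncut cylinder with weight $\tau^{-c/2}$, where $c=c_s$. The actual reference system has central charge $c_p$ and $j_0$ through-lines. We must therefore add $(c_p-c_s)/12-h_{j_0}/2$, and obtain
\[
X(L)=\frac1{8\kappa(c_s)}\Big(2k+\sum_i\rho(h_{j_i})\Big)^2-\frac{1-c_p}{12}-\frac{h_{j_0}}2 .
\]
We expand this with $\rho(h)\simeq4\kappa h/(4-\kappa)$ and $d\kappa/dc=\kappa/\omega$. The result is
\begin{equation}\label{eq:Xgen}
X(L)=\frac{k^2}{2\kappa}-\frac{2-n}{12}+\frac Au+o(1/u),
\end{equation}
\begin{equation}\label{eq:Agen}
A=(1-n)\Big(\frac{9k^2}{4\kappa\omega}-\frac18\Big)+\frac{2k}{4-\kappa}\sum_{i=1}^k\frac{j_i(j_i+n-2)}{2-n}-\frac{j_0(j_0+n-2)}{2(2-n)},
\end{equation}
with $\kappa$ and $\omega$ given by \eqref{eq:kappa}. The limit depends on the number of interfaces, but not on what the sectors contain.

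For $n=0$ we have $1/\kappa=(7+\sqrt{13})/24$, $\omega=2\sqrt{13}$ and $2/(4-\kappa)=(1+\sqrt{13})/4$. Each open trail contributes $-1/2$ to the sum in \eqref{eq:Agen}, each loop contributes $0$, and $j_0\equiv n_1\pmod 2$. This yields \eqref{eq:main2} and \eqref{eq:main3}.

\subsection{Stability}

We can now check, at $n=0$, that the terms we dropped are irrelevant. A contact interaction of $\Gamma$ with itself is a four-leg operator, of dimension $3.37$. The coupling of $\Gamma$ to the energy $(\nabla\mathbf S)^2$ on one side corresponds to $k=2$ with one sector field of weight $2$. By \eqref{eq:cascade}, its dimension is $2.92$. Both exceed $2$.

A coupling between the spin directions on the two sides of $\Gamma$ would be relevant. However, it describes loops crossing $\Gamma$, and is absent by definition. The remaining relevant operator is the length of $\Gamma$, of dimension $X_{(0,2)}=2-d_f$, and it is tuned by $w$. This agrees with the need to adjust only one parameter in \cite{IJS}.

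\section{Comparison with numerical results}\label{sec:data}

All the data in this section come from \cite{IJS}. Table~\ref{tab:X} compares the transfer-matrix estimates, obtained at small widths, with \eqref{eq:Xgen}. The only free parameter is $u$. We show the round value $u=4$, which corresponds to $L_0\approx0.2$ for $L=10$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{llrrrr}
 & Numerical & Formula \eqref{eq:old} & $X(\infty)$ & $A$ & $X(\infty)+A/4$\\ \hline
$X_{(0,1)}$ & $0.04\pm0.005$ & $0$ & $0.0543$ & $0.013$ & $0.06$\\
$X_{(1,0)}$ & $0.00\pm0.005$ & $-0.06$ & $0.0543$ & $-0.313$ & $-0.02$\\
$X_{(0,2)}$ & $0.80\pm0.02$ & $0.67$ & $0.7171$ & $0.427$ & $0.82$\\
$X_{(1,1)}$ & $0.50\pm0.008$ & $0.44$ & $0.7171$ & $-0.475$ & $0.60$\\
$X_{(2,0)}$ & $0.21\pm0.02$ & $0.25$ & $0.7171$ & $-1.876$ & $0.25$
\end{tabular}
\end{center}
\caption{Estimates of \cite{IJS} for $n=0$, compared with the exponents and logarithmic amplitudes derived here.}
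\label{tab:X}
\end{table}

The amplitudes reproduce the ordering of the five estimates and the size of their splittings, including the large gap between $X_{(0,2)}$ and $X_{(2,0)}$. The remaining differences exceed the quoted error bars. Terms of order $u^{-2}$ are not negligible at $u=4$, so the table is a consistency check and not a precision test.

The Monte-Carlo estimate $d_f=1.28\pm0.018$ was obtained for $16\le L\le128$. Our limiting value is $1.283$. With the same $L_0$, the running dimension \eqref{eq:df} is about $1.25$ in this range. Both lie within two error bars of the estimate, whereas $4/3$ is about three error bars away.

A second estimate, $2-X_{(0,2)}=1.2\pm0.02$, was found in \cite{IJS} to be barely compatible with the first. The two quantities should in fact differ at finite size. By \eqref{eq:df} and \eqref{eq:Agen},
\[
\frac{d\ln\langle l\rangle}{d\ln L}-\big[2-X_{(0,2)}(L)\big]=\frac{c_p-c_s}{12}=\frac1{4u}.
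\]
This is about $0.06$ for $u=4$, to be compared with the observed $0.08$.

\section{Conclusion}

Under hypotheses (A) and (B), the central charge $n-1$ of the loop gas is also that of its critical interfaces. The dimension $4/3$ of the Brownian frontier occurs at $n=1$. A single trail has a smoother interface, with irrational exponents. Open and closed trails have the same limiting exponents, but approach them slowly. For instance, we predict
\[
X_{(0,2)}(L)-X_{(2,0)}(L)\simeq\frac{1+\sqrt{13}}{2\ln L},
\]
whereas \eqref{eq:old} gives the constant $5/12$. Computations at larger widths, or at larger $x$ where the bare stiffness should be higher, could test this.

We have not proved (A) or (B) for the lattice model. For $1<n<2$ the interaction \eqref{eq:lsaw} is attractive, and (B) should be checked separately. The extension of \eqref{eq:massive} to all $x>0$ also remains open.

\section*{Appendix: Ergodicity of the plaquette algorithm}

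The simulations of \cite{IJS} sample one-loop configurations that have an interface from the central black face to the boundary. A move changes the four vertices around a face, and has positive probability whenever it preserves these constraints. Moves are reversible. Ergodicity was checked in \cite{IJS} for $L=2$ and $4$. We prove it for every even $L$, with the boundary of section~\ref{sec:model}.

By step 1 of section~\ref{sec:massive}, any crossing can be replaced by one of the two mirrors without splitting the loop. This is Kotzig's transformation \cite{Kotzig}. It leaves the existing mirrors, and hence the interface, in place. We can therefore remove all crossings. The open edges then form a spanning tree of $\cB$. Every spanning tree is an allowed configuration, since it joins the centre to the root.

It remains to connect two spanning trees $T$ and $T'$. Orient both towards the root, so that each inner black face has one outgoing edge. Visit these faces in order of increasing distance from the root in $T'$. At each face, replace the outgoing edge by that of $T'$. The new edge leads to the root through faces already visited, so no cycle is created. Only vertices around the current face change, so this is an allowed move. After the last face the tree is $T'$, which completes the proof.

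\begin{thebibliography}{99}
\bibitem{DK} B. Duplantier and K.-H. Kwon, Phys. Rev. Lett. {\bf 61}, 2514 (1988).
\bibitem{LSW01} G.F. Lawler, O. Schramm and W. Werner, Acta Math. {\bf 187}, 237 and 275 (2001).
\bibitem{MNR} M.J. Martins, B. Nienhuis and R. Rietman, Phys. Rev. Lett. {\bf 81}, 504 (1998).
\bibitem{JRS} J.L. Jacobsen, N. Read and H. Saleur, Phys. Rev. Lett. {\bf 90}, 090601 (2003).
\bibitem{IJS} Y. Ikhlef, J.L. Jacobsen and H. Saleur, {\em Non-intersection exponents of fully packed trails on the square lattice}, cond-mat/0612258.
\bibitem{Nahum} A. Nahum, P. Serna, A.M. Somoza and M. Ortu\~no, Phys. Rev. B {\bf 87}, 184204 (2013).
\bibitem{FM18} H. Frahm and M.J. Martins, {\em The fine structure of the finite-size effects for the spectrum of the $OSp(n|2m)$ spin chain}, arXiv:1802.05191.
\bibitem{GJS} E. Granet, J.L. Jacobsen and H. Saleur, {\em Spontaneous symmetry breaking in 2D supersphere sigma models and applications to intersecting loop soups}, arXiv:1810.07807.
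\bibitem{FM22} H. Frahm and M.J. Martins, {\em $OSp(n|2m)$ quantum chains with free boundaries}, arXiv:2202.13405.
\bibitem{KL} M.J. Kozdron and G.F. Lawler, {\em The configurational measure on mutually avoiding SLE paths}, math/0605159.
\bibitem{LSW03} G.F. Lawler, O. Schramm and W. Werner, J. Amer. Math. Soc. {\bf 16}, 917 (2003).
\bibitem{Cardy} J. Cardy, J. Phys. A {\bf 36}, L379 (2003), and erratum.
\bibitem{Dup} B. Duplantier, {\em Conformal random geometry}, math-ph/0608053.
\bibitem{Kesten} H. Kesten, {\em Percolation Theory for Mathematicians} (Birkh\"auser, Boston, 1982), chapters 3 and 5.
\bibitem{Has} P. Hasenfratz, Phys. Lett. B {\bf 141}, 385 (1984).
\bibitem{Alvarez} O. Alvarez, Nucl. Phys. B {\bf 216}, 125 (1983).
\bibitem{FOZ} V.A. Fateev, E. Onofri and Al.B. Zamolodchikov, Nucl. Phys. B {\bf 406}, 521 (1993).
\bibitem{Schramm} O. Schramm, Israel J. Math. {\bf 118}, 221 (2000).
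\bibitem{Beffara} V. Beffara, Ann. Probab. {\bf 36}, 1421 (2008).
\bibitem{DS} B. Duplantier and H. Saleur, Nucl. Phys. B {\bf 290}, 291 (1987).
\bibitem{Kotzig} A. Kotzig, {\em Eulerian lines in finite 4-valent graphs and their transformations}, in {\em Theory of Graphs} (Academic Press, New York, 1968), p.~219.
\end{thebibliography}

\end{document}
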